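\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}

\title{On the marginal laws of self-similar processes\\ with stationary increments\\ and their absolute continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\renewcommand\P{\mathbb{P}}
\newcommand\E{\mathbb{E}}
\newcommand\ed{\stackrel{d}{=}}
\newcommand{\1}{{\bf 1}}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $X$ be a real process which is self-similar with index $H>0$ and has stationary
increments. O'Brien and Vervaat showed in 1983 that, linear paths aside, the law of $X(1)$ has no atoms.
We prove that it is absolutely continuous. No moment, path regularity or ergodicity is assumed.
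As a consequence, if the partial sums of any stationary sequence converge in law under a regularly
varying normalisation of positive index $H\neq1$, then the limit has a density, apart from a possible atom at zero.
\end{abstract}

\section{Background on self-similar processes with stationary increments}

A real process $X=\{X(t):t\in\R\}$ is {\it self-similar with stationary increments}, of index $H>0$
($H$-sssi), if for all $a>0$ and $b\in\R$
\begin{equation}\label{sssi}
X(a\,\cdot)\ed a^HX(\cdot)\qquad\text{and}\qquad X(b+\cdot)-X(b)\ed X(\cdot)
\end{equation}
in finite dimensional distributions. Taking $\R$ as time set is no restriction: for an sssi process on
$[0,\infty)$, the laws of $\{X(b+t)-X(b):t\geq-b\}$ are consistent and define an sssi process on $\R$.

These processes are the scaling limits of partial sums of stationary sequences \cite{Lam}. They are also
the typical tangent processes of general processes \cite{F03}. Fractional Brownian motion, stable L\'evy
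motion, linear fractional stable motion and Hermite processes are the standard examples, but the class is
much larger, and its members need have neither moments nor locally bounded paths (see \cite{EM,V}).

A basic problem is to find what \eqref{sssi} imposes on the law of $X(1)$. One degenerate case has to be
set aside. For any random variable $\xi$, the process $t\mapsto t\xi$ is $1$-sssi, and the zero process is
$H$-sssi for every $H$. We therefore introduce the event that the path is linear:
$$\Lambda=\{X(t)=tX(1)\text{ for all }t\in\Q\}.$$
The problem goes back to O'Brien and Vervaat \cite{OV}. They proved that $X(1)$ has no atoms other than
those produced by $\Lambda$. For $H\neq1$ they also bounded the concentration function of $\log X(1)^+$ in
terms of $H$ alone. Their results leave open whether the law can have a singular continuous part, and we
know of no later answer. Densities are known to exist in particular classes, such as Gaussian processes,
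stable processes, or processes in a fixed Wiener chaos \cite{Shi}. Those proofs use the special structure
of the class, and a general sssi process has none.

We settle the question for every $H>0$ by showing (Theorem \ref{main}) that
$$\P\big(\{X(1)\in N\}\setminus\Lambda\big)=0\qquad\text{for every Lebesgue null Borel set }N.$$
For $H\neq1$, the only possible singular part is thus an atom at $0$. The same conclusion follows for limit
laws of partial sums of stationary sequences, with no mixing condition and no functional convergence
(Corollary \ref{sums}).

Our argument has a parallel in the work of Le Gu\'evel, L\'evy V\'ehel and Liu \cite{LLL} on multistable L\'evy motion.
They consider the diagonal $t\mapsto X(t,\alpha(t))$ of a random field, and show that the motion of the
parameter only adds a drift to the process in which the parameter is frozen. To control the series involved,
they cut it into dyadic blocks, freeze $\alpha$ on a grid whose mesh is a power of the size of the block, and
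conclude by the Borel--Cantelli lemma. We study $t\mapsto t^{-H}X(t)$, which is the diagonal
of the field $(t,r)\mapsto r^{-H}X(t)$ and has the law of $X(1)$ at every time $t>0$. Near a time $u$,
\begin{equation}\label{freeze}
t^{-H}X(t)\approx u^{-H}\big(X(t)-\lambda(t-u)\big),\qquad\lambda=HX(u)/u.
\end{equation}
In our problem the drift is what produces the density. The blocks are the frequency blocks of the law, and
on each of them the parameter is frozen at a suitable mesh.

The right hand side of \eqref{freeze} is a linear projection of the graph of $X$, so that tools from fractal
geometry become available. Linearising a map scale by scale is due in that field to Hochman and Shmerkin
\cite{HS}. The use of radial projections to avoid exceptional directions comes from work on Falconer's
distance problem \cite{KS,GIOW}; see also \cite{Liu} for the measure of distance sets of regular sets. The one
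deep result that we use without proof is a theorem of Orponen, Shmerkin and Wang \cite{OSW}, stated below as
Theorem \ref{osw}. Our task is to draw enough information on the graph from \eqref{sssi} alone, and to reach
absolute continuity even when $H=1$, where the graph measure has the critical dimension one.

We use the following notation:
\begin{itemize}
\item $|A|$ is the Lebesgue measure of $A$, $\log$ is from now on in base $2$, and $C$ is a finite constant
which may change from line to line.
\item $I_j(t)$ is the half-open dyadic interval of length $2^{-j}$ containing $t\in\R$, and $Q_j(x)$ is the
half-open dyadic square of side $2^{-j}$ containing $x\in\R^2$.
\item $L^0$ is the Polish space of measurable functions on $\R$, with local convergence in measure.
\item $f$ is a path of $X$. For a Borel set $E$, $\mu_E$ is the image of Lebesgue measure on $E$ under
$t\mapsto(t,f(t))$.
\end{itemize}
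By \eqref{sssi}, $X(0)=0$ and $X$ is continuous in probability. We always work with a jointly measurable
version, so that $f$ is a Borel function. Its class in $L^0$ is the limit in probability of the step functions
built from its values at dyadic times. Hence the law of this class, jointly with any finite number of values
of $X$, depends only on the finite dimensional distributions.

Section \ref{paths} describes the paths of an arbitrary sssi process at small scales. In Section \ref{ac} we
deduce absolute continuity, first for $H>1$ and then for $H\leq1$, and we give the application to partial sums.

\section{Small scale structure of the paths}\label{paths}

\subsection*{Linear paths}

For an interval $I$ of positive length, let $\Lambda_I$ be the event that $X$ agrees almost everywhere on $I$
with an affine function.

\begin{prop}\label{linear}
For each $I$, the events $\Lambda$ and $\Lambda_I$ coincide almost surely. If $H\neq1$, then $X(1)=0$ almost
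surely on $\Lambda$. If $\P(\Lambda)<1$, then $X$ is $H$-sssi under $\P(\,\cdot\mid\Lambda^c)$.
\end{prop}

\begin{proof}
By \eqref{sssi}, $\P(\Lambda_I)$ is the same for all bounded $I$. Since $\Lambda_I$ decreases when $I$ increases,
all these events coincide almost surely with $\Lambda_\R$. On $\Lambda_\R$, write $X(t)=\xi_0+\xi t$ for almost
every $t$. By Fubini's theorem and continuity in probability, this equality holds almost surely on $\Lambda_\R$
for each fixed $t$, and $t=0$ gives $\xi_0=0$. Thus $\Lambda_\R\subset\Lambda$ almost surely. The converse follows
in the same way from continuity in probability and Fubini's theorem.

The event $\Lambda_\R$ is unchanged when $X$ is replaced by $a^{-H}X(a\,\cdot)$ or by $X(b+\cdot)-X(b)$. This gives
the last assertion. It also gives
$X(1)\1_\Lambda\ed2^{-H}X(2)\1_\Lambda=2^{1-H}X(1)\1_\Lambda$, which forces $X(1)\1_\Lambda=0$ when $H\neq1$.
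\end{proof}

In the rest of this section we assume that $\P(\Lambda)=0$.

\subsection*{Regular sets}

We attach two quantities to a time $t$ and a scale $j$. If $I_j(t)=[a,a+2^{-j})$, let $v-a$, $h$ and $k$ be
independent and uniform on $[0,2^{-j}/3)$, and let $\beta_j(t)$ be the mean value of
$$\min\big\{1,\ 2^{jH}|f(v+h+k)-f(v+h)-f(v+k)+f(v)|\big\}.$$
This measures how far $f$ is from being affine on $I_j(t)$. For $M>0$, set
$$\tau_j(t,M)=2^j\,\big|\{v:|v-t|\leq2^{1-j},\ |f(v)-f(t)|>M2^{-jH}\}\big|.$$
This measures how often the increments near $t$ are unusually large.

Fix $\theta\in(0,1)$ and put $J_n=\{j\in\Z:\theta n\leq j<n\}$. A compact set $E$ is called {\it $\theta$-regular}
if the restriction of $f$ to $E$ is continuous, and if there are $\eta\in(0,1)$, $M$ and $n_0$ such that, for all
$t\in E$ and $n\geq n_0$,
\begin{align}
\#\{j\in J_n:\beta_j(t)>40\eta\}&\geq\tfrac12\,\#J_n,\label{bent}\\
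\#\{j\in J_n:\tau_j(t,M)>\eta/6\}&\leq\tfrac{\eta}{24}\,\#J_n.\label{tight}
\end{align}

\begin{prop}\label{regular}
Let $\theta\in(0,1)$. Almost surely, $[0,1)$ is, up to a null set, a countable union of $\theta$-regular sets, and
$\mu_{[0,1)}$ gives no mass to any line.
\end{prop}

\begin{proof}
Endow $L^0\times[0,1)$ with the product ${\bf m}$ of the law of $X$ and Lebesgue measure. By self-similarity,
$$T(w,u)=\big(2^Hw(\cdot/2),\ 2u\bmod1\big)$$
preserves ${\bf m}$. Let $\mathcal I$ be its invariant $\sigma$-field. Let $U$ be uniform on $[0,1)$ and independent of
$X$. Since the increments are stationary, $\Xi=(X(U+\cdot)-X(U),U)$ has law ${\bf m}$. Moreover,
$$T^j\Xi=\big(2^{jH}(X(U+2^{-j}\cdot)-X(U)),\ u_j\big),\qquad u_j=2^jU\bmod1,$$
and $I_j(U)=U+2^{-j}[-u_j,1-u_j)$. It follows that $\beta_j(U)=\beta(T^j\Xi)$ and $\tau_j(U,M)=\tau_M(T^j\Xi)$
for Borel functions $\beta$ and $\tau_M$ that do not depend on $j$. Clearly $\tau_M\downarrow0$ as $M\to\infty$.

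We claim that $\beta>0$ almost surely. Suppose that $\beta_0(U)=0$. Then, for almost every $h\in[0,1/3)$, the
function $f(\cdot+h)-f$ is almost everywhere equal to a constant $c(h)$ on $[0,1/3)$. Translation is continuous
in $L^0$, so this holds for every $h\in[0,1/3)$, and $c$ is continuous. Also $c(h+h')=c(h)+c(h')$ whenever
$h+h'<1/3$. Thus $c$ is linear, and $f$ is almost everywhere affine on $[0,1/3)$. This has probability zero by
Proposition \ref{linear}.

By Birkhoff's theorem, the proportions of $j\in J_n$ counted in \eqref{bent} and \eqref{tight}, taken at $t=U$,
converge almost surely to
$${\bf m}(\beta>40\eta\mid\mathcal I)\qquad\text{and}\qquad{\bf m}(\tau_M>\eta/6\mid\mathcal I).$$
The first limit tends to $1$ as $\eta\to0$. For fixed $\eta$, the second tends to $0$ as $M\to\infty$. By Fubini's
theorem, almost surely, almost every $t\in[0,1)$ therefore satisfies \eqref{bent} and \eqref{tight} for some rational
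$\eta$ and some integers $M$, $n_0$. There are countably many such triples, and Lusin's theorem gives the first assertion.

Finally, suppose that $f$ is affine on a set $A\subset[0,1)$ with $|A|>0$. At each density point $t$ of $A$ we have
$\beta_j(t)\leq12\cdot2^j|I_j(t)\setminus A|\to0$, which contradicts \eqref{bent}.
\end{proof}

\subsection*{Additive relations on the graph}

The next result says that the graph over a regular set contains few approximate parallelograms. Power savings
of this kind were obtained for Ahlfors regular measures in \cite{DZ,CT}. We give a direct martingale proof adapted
to our situation.

\begin{prop}\label{additive}
Let $E$ be $\theta$-regular. There are $C$ and $\gamma>0$ with the following property. Let $n\geq1$, let $I$ be a
dyadic interval of length $2^{-\lceil\theta n\rceil}$, and let $c,y\in\R$. Let $W$ be the set of
$(t,t')\in(E\cap I)^2$ such that
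$$t'-t+c\in E\qquad\text{and}\qquad|f(t)-f(t')+f(t'-t+c)-y|\leq3\cdot2^{-nH}.$$
Then
\begin{equation}\label{triples}
|W|\leq C\,2^{-\gamma n}|I|^2.
\end{equation}
In addition,
\begin{equation}\label{level}
\big|\{t\in E\cap I:|f(t)-y|\leq2^{-nH}\}\big|\leq C\,2^{-\gamma n/3}|I|.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $n$ is large. Let $\Pr$ be the uniform probability on $I^2$. For $j\geq\theta n$, let $\mathcal G_j$
be the finite $\sigma$-field generated by the dyadic squares of side $2^{-j}$. Put
$$F(t,t')=f(t)-f(t')+f(t'-t+c)-y.$$
Choose an integer $L\geq1$ with $(3M+3)2^{-LH}\leq\eta$, and define
$$A_j=\{|F|>\eta2^{-jH}\},\qquad B_j=\big\{\Pr(A_j\mid\mathcal G_{j+L})>\eta/2\big\}\in\mathcal G_{j+L}.$$
We show that, on $W$, the events $B_j$ occur much less often than their conditional probabilities predict.
Write $N=\#J_n$.

\medskip
\noindent{\bf Lower bound on the conditional probabilities:}

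\noindent Suppose that $\Pr(A_j\mid\mathcal G_j)<\eta$ at $(t,t')$. Take $v,h,k$ as in the definition of $\beta_j(t)$,
and let $v'$ be independent of them and uniform on the first third of $I_j(t')$. One has
\begin{multline*}
f(v+h+k)-f(v+h)-f(v+k)+f(v)\\
=F(v+h+k,v'+k)-F(v+h,v')-F(v+k,v'+k)+F(v,v').
\end{multline*}
Given $(h,k)$, each of the four points on the right is uniform on a subsquare of $I_j(t)\times I_j(t')$ of relative
area $1/9$. With probability at least $1-36\eta$, none of them lies in $A_j$. Hence $\beta_j(t)\leq36\eta+4\eta$.

Thus $\beta_j(t)>40\eta$ implies $\Pr(A_j\mid\mathcal G_j)\geq\eta$. Since
$\Pr(A_j\mid\mathcal G_j)\leq\Pr(B_j\mid\mathcal G_j)+\eta/2$, it implies $\Pr(B_j\mid\mathcal G_j)\geq\eta/2$. By \eqref{bent},
\begin{equation}\label{pred}
\sum_{j\in J_n}\Pr(B_j\mid\mathcal G_j)\geq\eta N/4\qquad\text{on }W.
\end{equation}

\noindent{\bf Upper bound on the number of occurrences:}

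\noindent Let $(t,t')\in W$ and $t''=t'-t+c$. Suppose that $j$ and $j+L$ are in $J_n$, and that
$\tau_{j+L}(\cdot,M)\leq\eta/6$ at each of $t,t',t''$. Let $(v,v')$ be uniform on $I_{j+L}(t)\times I_{j+L}(t')$.
The variables $v$, $v'$ and $v'-v+c$ have densities bounded by $2^{j+L}$, and they lie within $2^{1-j-L}$ of $t$, $t'$
and $t''$ respectively. Outside an event of probability at most $\eta/2$, we therefore have
$$|F(v,v')|\leq3\cdot2^{-nH}+3M2^{-(j+L)H}\leq\eta2^{-jH}.$$
This means that $(t,t')\notin B_j$. As $t,t',t''\in E$, condition \eqref{tight} yields
\begin{equation}\label{occ}
\sum_{j\in J_n}\1_{B_j}\leq L+\eta N/8\qquad\text{on }W.
\end{equation}

\noindent{\bf Conclusion:}

\noindent Set $d_j=\Pr(B_j\mid\mathcal G_j)-\1_{B_j}$. By \eqref{pred} and \eqref{occ}, $\sum_{j\in J_n}d_j\geq\eta N/16$
on $W$ for large $n$. So the sum over one of the residue classes modulo $L$ is at least $\eta N/(16L)$. Along each class,
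the $d_j$ are martingale differences bounded by $1$. The Azuma--Hoeffding inequality gives
$$\Pr(W)\leq L\exp\big(-\eta^2N/(512L^2)\big).$$
Since $N\geq(1-\theta)n-1$, this proves \eqref{triples}.

Let $A$ be the set in \eqref{level}, and $W_c=\{(t,t')\in A^2:t'-t+c\in A\}$. Then $W_c\subset W$, and $W_c$ is empty
for $c$ outside an interval of length $3|I|$. Hence
$|A|^3=\int|W_c|\,dc\leq3C2^{-\gamma n}|I|^3$, which is \eqref{level}.
\end{proof}

\subsection*{Dimension of the graph}

Put
$$q_j(t,r)=\big|\{v\in I_j(t):|f(v)-f(t)|\leq r\}\big|.$$
The existence of the limit below is proved by the argument used for dimension conservation in \cite{Fur,FH}, which
rests on Maker's form of the ergodic theorem \cite{Mak}. We give the details, since no integrability of $X$ is available.

\begin{prop}\label{dimension}
Assume $H\leq1$. Almost surely, the following statements hold.
\begin{enumerate}
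\item[(i)] For almost every $t\in[0,1)$, the limit $D(t)=\lim_n-\frac1n\log q_n(t,2^{-n})$ exists and is finite.
It equals $1$ if $H=1$.
\item[(ii)] For every Borel set $E\subset[0,1)$ and almost every $t\in E$,
$$\limsup_n\,-\frac1n\log\mu_E\big(Q_n(t,f(t))\big)\leq D(t).$$
\item[(iii)] If $H<1$, then $D(t)>1$ for almost every $t\in[0,1)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We keep the notation of the proof of Proposition \ref{regular}. Almost surely, $X(U)$ belongs to the support of
the occupation measure of $X$ on $I_j(U)$, so that $q_j(U,r)>0$ for all $j\geq0$ and $r>0$. Define functions $g_r\geq0$ by
$g_r(\Xi)=\log\big(q_0(U,r)/q_1(U,r)\big)$. Then
$$\log\frac{q_j(U,r)}{q_{j+1}(U,r)}=g_{2^{jH}r}(T^j\Xi).$$
With $k=\lfloor n/H\rfloor\geq n$, it follows that
\begin{equation}\label{telescope}
\log q_n(U,2^{-n})=\log q_k(U,2^{-n})+\sum_{j=n}^{k-1}g_{2^{jH-n}}(T^j\Xi).
\end{equation}

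The first term on the right is at most $-k$. For every $j>k$ it is at least $\log q_j(U,2^{-jH})$. Now
$2^jq_j(U,2^{-jH})$ is a stationary sequence of positive variables. By Birkhoff's theorem, it exceeds some random
$c>0$ on a set of indices having a positive density. The first such index after $k$ is $k+o(k)$. Hence the first term
is $-k+o(k)$.

To treat the sum, fix the path. Let $\ell_0$ and $\ell_1$ be its occupation measures on the two halves of $[0,1)$, and
let $\ell=\ell_0+\ell_1$. If $U$ lies in half number $i$ and $y=X(U)$, then
$$g_r(\Xi)=-\log\frac{\ell_i([y-r,y+r])}{\ell([y-r,y+r])}.$$
By the differentiation theorem for measures, the ratio tends to $(d\ell_i/d\ell)(y)>0$ as $r\to0$, for $\ell_i$-almost
every $y$. So $g_r$ converges almost surely to a limit $g$. The set of $y$ for which the ratio is less than $\varepsilon$
for some $r$ is covered by open intervals $Y$ with $\ell_i(Y)<\varepsilon\ell(Y)$. Any compact subset has a finite
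subcover of overlap at most two, so this set has $\ell_i$-measure at most $2\varepsilon$. Consequently
${\bf m}(\sup_rg_r>x)\leq4\cdot2^{-x}$.

The functions $h_L=\sup_{r\leq2^{-LH}}|g_r-g|$ are thus integrable and decrease to $0$. Since $kH\leq n$,
$$\sum_{j=n}^{k-1}|g_{2^{jH-n}}-g|(T^j\Xi)\leq\sum_{j=0}^{k-1}h_L(T^j\Xi)+\sum_{j=k-L}^{k-1}h_0(T^j\Xi).$$
Divided by $k$, the right hand side tends to $\E_{\bf m}(h_L\mid\mathcal I)$, which tends to $0$ as $L\to\infty$.
One more application of Birkhoff's theorem in \eqref{telescope} gives, almost surely,
$$D(U)=\frac1H-\Big(\frac1H-1\Big)\E_{\bf m}(g\mid\mathcal I)(\Xi).$$
Statement (i) follows by Fubini's theorem.

(ii) Fix $b$ and $n_0$, and let $A$ be the set of $t\in[0,1)$ with $q_n(t,2^{-n})\geq2^{-bn}$ for all $n\geq n_0$.
Let $n\geq n_0$. If a dyadic square of side $2^{-n}$ meets the graph over $A$, then, together with its two vertical
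neighbours, it has $\mu_{[0,1)}$-measure at least $2^{-bn}$. There are therefore at most $3\cdot2^{bn}$ such squares.
Hence the set of $t\in A\cap E$ with $\mu_E(Q_n(t,f(t)))<n^{-2}2^{-bn}$ has measure at most $3n^{-2}$. By the
Borel--Cantelli lemma, the upper limit in (ii) is at most $b$ almost everywhere on $A\cap E$. It remains to let $b$ and
$n_0$ range over the rationals and the integers.

(iii) Let $E$ be $\theta$-regular with $\theta=H$. For $k=\lfloor n/H\rfloor$ one has $\lceil Hk\rceil=n$ and
$2^{-kH}\geq2^{-n}$. By \eqref{level}, applied with $k$ in place of $n$, every dyadic square of side $2^{-n}$ has
$\mu_E$-measure at most $C2^{-(1+\gamma/3)n}$. By (ii), $D\geq1+\gamma/3$ almost everywhere on $E$. We conclude with
Proposition \ref{regular}.
\end{proof}

\section{The marginal laws are absolutely continuous}\label{ac}

\begin{theo}\label{main}
Let $X$ be a real $H$-sssi process, with $H>0$. Then the measure $\P(\{X(1)\in\cdot\,\}\setminus\Lambda)$ is
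absolutely continuous. In particular, if $H\neq1$, the law of $X(1)$ is the sum of $\P(\Lambda)\delta_0$ and of an
absolutely continuous measure.
\end{theo}

By Proposition \ref{linear}, it is enough to treat the case $\P(\Lambda)=0$, which we assume in the next two
subsections. We shall show that almost every path $f$ satisfies
\begin{equation}\label{goal}
\Big|\Big\{(t,t')\in[2,3)\times[0,1):\frac{f(t)-f(t')}{(t-t')^H}\in N\Big\}\Big|=0
\end{equation}
for every null Borel set $N$. By \eqref{sssi}, the expectation of the left hand side is $\P(X(1)\in N)$. Theorem
\ref{main} will thus follow from Propositions \ref{large} and \ref{small}. Note that, as the increments are stationary,
the results of Section \ref{paths} hold on $[2,3)$ as well as on $[0,1)$.

\subsection{Case of an index larger than one}

In this case the drift in \eqref{freeze} dominates the increments of $X$.

\begin{prop}\label{large}
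If $H>1$, then almost every path satisfies \eqref{goal}.
\end{prop}

\begin{proof}
Choose $\theta<1$ with $\theta H>1$, and let $E\subset[2,3)$ be $\theta$-regular. Let $s,t\in E$ with
$2^{-n-1}<|t-s|\leq2^{-n}$ and $n$ large. By \eqref{tight}, there is $j\in J_n$ for which $\tau_j(t,M)$ and $\tau_j(s,M)$
are both at most $1/6$. The intervals of radius $2^{1-j}$ around $s$ and $t$ overlap on a length of at least
$3\cdot2^{-j}$. So they have a common point $v$ such that $f(v)$ is within $M2^{-jH}$ of both $f(s)$ and $f(t)$. Thus
$$|f(t)-f(s)|\leq2M2^{-\theta nH}\leq C|t-s|^{\theta H}.$$

Fix $t'\in[0,1)$ and put $g(t)=(f(t)-f(t'))(t-t')^{-H}$. As distinct points $s$ and $t$ tend to $t_0$ within $E$,
$$\frac{g(t)-g(s)}{t-s}\longrightarrow-H\,\frac{f(t_0)-f(t')}{(t_0-t')^{H+1}}.$$
The limit is non-zero for almost every $t_0\in E$, because $\mu_E$ gives no mass to horizontal lines. Hence almost all
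of $E$ is covered by countably many sets on which $g$ is injective with a Lipschitz inverse. It follows that
$|E\cap g^{-1}(N)|=0$. Proposition \ref{regular} and an integration in $t'$ give \eqref{goal}.
\end{proof}

\subsection{Case of an index at most one}

Now the drift no longer dominates, and its slope depends on the path. We have to show that this slope avoids the
directions in which the graph projects badly. We rely on the following result, where an $r$-tube is the
$r$-neighbourhood of a line.

\begin{theo}[Orponen, Shmerkin and Wang]\label{osw}
Let $\mu$ and $\nu$ be probability measures on $\R^2$ with disjoint compact supports. Assume that they give no mass to
any line, and mass at most $Cr$ to every disc of radius $r$. Then, for all $\sigma\in(0,1)$ and $\varepsilon>0$, there
are a constant $C'$ and a Borel set $\Gamma$ with $(\mu\otimes\nu)(\Gamma)\geq1-\varepsilon$ such that
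$$\nu\{x'\in\mathcal T:(x,x')\in\Gamma\}\leq C'r^\sigma$$
for every $x$ in the support of $\mu$, every $r>0$ and every $r$-tube $\mathcal T$ containing $x$.
\end{theo}

This is the ``thin tubes'' estimate \cite[Corollary 2.22]{OSW}, for Frostman exponent one. It is stated there for
measures giving small mass to all sufficiently narrow tubes. By compactness, this holds as soon as lines have measure zero.

We first prove a general statement about planar measures. For a measure $\mu$ on $\R^2$ and a point $x$ with
$\mu(Q_{2n}(x))>0$, let $\mu^{x,n}$ be the probability obtained by conditioning $\mu$ on $Q_{2n}(x)$ and mapping this
square homothetically onto $[0,1)^2$. Put
$$\mathcal E_n(x)=(\mu^{x,n})^{\otimes4}\big\{\|z_1-z_2-z_3+z_4\|_\infty\leq2^{-n}\big\}.$$
We say that $\mu$ is {\it spread} if there is $\gamma>0$ such that, for $\mu$-almost every $x$,
\begin{equation}\label{spread}
\mathcal E_n(x)\leq2^{-(1+\gamma)n}\qquad\text{for all large }n.
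\end{equation}

\begin{theo}\label{planar}
Let $H\in(0,1]$. Let $\mu$ and $\nu$ be spread measures satisfying the assumptions of Theorem \ref{osw}, with supports in
$[2,3]\times\R$ and $[0,1]\times\R$ respectively. Then the image of $\mu\otimes\nu$ under
$$\Phi\big((t,y),(t',y')\big)=\frac{y-y'}{(t-t')^H}$$
is absolutely continuous.
\end{theo}

\begin{proof}
Take a Schwartz function $\varphi$ on $\R$ whose Fourier transform equals $1$ on $[-1/2,1/2]$ and vanishes outside
$[-1,1]$. Set $\varphi_n=8^n\varphi(8^n\cdot)$ and $\psi_n=\varphi_n-\varphi_{n-1}$. Then $\psi_n=8^n\psi_0(8^n\cdot)$,
and $\widehat\psi_0$ vanishes outside $\{1/16\leq|\xi|\leq1\}$.

We begin with a criterion for absolute continuity. It is an almost sure variant of the approximation method of \cite{FP,DR}.

\begin{lem}\label{criterion}
Let $Z$ be a real random variable and $(\mathcal F_n)_{n\geq1}$ an increasing sequence of finite $\sigma$-fields. Let
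$\rho_n$ be the conditional law of $Z$ given $\mathcal F_n$, and $e_n=\|\psi_n*\rho_n\|_1$. If $\sum_ne_n<\infty$ almost
surely, then the law of $Z$ is absolutely continuous.
\end{lem}

{\it Proof of Lemma \ref{criterion}:}

Fix $M>0$. For $n\geq0$, let $S_n=\{e_1+\dots+e_n\leq M\}$ and $\omega_n=\P(\{Z\in\cdot\,\}\cap S_n)$. We have
$$\varphi_n*\omega_n-\varphi_{n-1}*\omega_{n-1}=\psi_n*\omega_n+\varphi_{n-1}*(\omega_n-\omega_{n-1}).$$
Since $S_n\in\mathcal F_n$, the $L^1$ norm of this function is at most
$$\E(e_n\1_{S_n})+\|\varphi\|_1\,\P(S_{n-1}\setminus S_n).$$
The sum of these bounds over $n\geq1$ is at most $M+\|\varphi\|_1$. So $\varphi_n*\omega_n$ converges in $L^1$. On the
other hand, $\omega_n$ converges in total variation to $\omega=\P(Z\in\cdot\,,\ \sum_ne_n\leq M)$, so that
$\varphi_n*\omega_n$ converges to $\omega$ in the sense of distributions. Hence $\omega$ has a density. Letting
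$M\to\infty$ proves the lemma. $\Box$

\medskip
We apply the lemma to $Z=\Phi$ under $\mu\otimes\nu$, with $\mathcal F_n$ generated by the products of two dyadic squares
of side $4^{-n}$. We may assume that \eqref{spread} holds for both measures with the same $\gamma\leq1$. For $x=(t,y)$ and
$x'=(t',y')$, the slope of the drift is
$$\lambda(x,x')=H\,\frac{y-y'}{t-t'}.$$
On the product of the supports, $|\lambda|$ is bounded by a constant $A$. Write $K=2^n$ and define
$$G_n(x,\lambda)=\int_{K/48\leq|\xi|\leq K}\big|\widehat{\mu^{x,n}}(-\lambda\xi,\xi)\big|^4\,d\xi.$$
Define $G'_n(x',\lambda)$ in the same way from $\nu$.

\medskip
\noindent{\bf Freezing the parameter:}

\noindent Fix $(x,x')$ in the product of the supports, in an atom of $\mathcal F_n$ of positive mass. Put
$\lambda=\lambda(x,x')$, $p=(t-t')^{-H}\in[1/3,1]$ and $\pi_\lambda(u,v)=v-\lambda u$. By Taylor's formula at $(x,x')$,
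conditionally on this atom,
$$Z=\text{constant}+p\,4^{-n}V+O(16^{-n}),\qquad V=\pi_\lambda(z)-\pi_\lambda(z'),$$
where $z$ and $z'$ are independent with laws $\mu^{x,n}$ and $\nu^{x',n}$. Deleting the remainder changes $e_n$ by at most
$C\,16^{-n}\|\psi_n'\|_1\leq C/K$. After a change of scale we obtain
$$e_n\leq C/K+\|\widetilde\psi*\rho\|_1,\qquad\widetilde\psi=pK\psi_0(pK\cdot),$$
where $\rho$ is the law of $V$. Since $|V|\leq A+1$, the integral of $|\widetilde\psi*\rho|$ outside $[-A-2,A+2]$ is at
most $C/K$. On that interval we use the Cauchy--Schwarz inequality and Plancherel's formula. The Fourier transform of
$\widetilde\psi$ is bounded and vanishes outside $\{K/48\leq|\xi|\leq K\}$, while
$$|\widehat\rho(\xi)|^2=\big|\widehat{\mu^{x,n}}(-\lambda\xi,\xi)\big|^2\,\big|\widehat{\nu^{x',n}}(-\lambda\xi,\xi)\big|^2.$$
Therefore
\begin{equation}\label{en}
e_n(x,x')\leq C\Big(2^{-n}+G_n\big(x,\lambda(x,x')\big)^{1/2}+G'_n\big(x',\lambda(x,x')\big)^{1/2}\Big).
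\end{equation}

\noindent{\bf Counting the exceptional slopes:}

\noindent This step follows the Fourier method for exceptional projections \cite{F82}. Fix $x$ satisfying \eqref{spread}
and let $n$ be large. Choose a smooth function $\chi$ supported in $[-1,1]^2$, with $\widehat\chi\geq0$ everywhere and
$\widehat\chi\geq1$ on the disc of radius $A+2$. By Fourier inversion,
$$\int\big|\widehat{\mu^{x,n}}(\zeta)\big|^4\,\widehat\chi(\zeta/K)\,d\zeta
=(2\pi K)^2\int\chi\big(K(z_1-z_2-z_3+z_4)\big)\,d(\mu^{x,n})^{\otimes4},$$
which is at most $CK^2\mathcal E_n(x)\leq CK^{1-\gamma}$. The map $(\lambda,\xi)\mapsto(-\lambda\xi,\xi)$ has Jacobian
$|\xi|\geq K/48$ on our domain. Hence
\begin{equation}\label{mean}
\int_{-A-1}^{A+1}G_n(x,\lambda)\,d\lambda\leq CK^{-\gamma}.
\end{equation}
Since $\mu^{x,n}$ is carried by the unit square, $G_n(x,\cdot)$ is Lipschitz with constant $4K^2$. Let
$$\Theta_n(x)=\{\lambda\in[-A,A]:G_n(x,\lambda)>K^{-\gamma/2}\}.$$
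On any dyadic interval of length $K^{-3}$ which meets $\Theta_n(x)$, we have
$G_n(x,\cdot)\geq K^{-\gamma/2}-4/K\geq K^{-\gamma/2}/2$. By \eqref{mean}, $\Theta_n(x)$ is covered by at most
$CK^{3-\gamma/2}$ such intervals.

\medskip
\noindent{\bf The slope of the drift is not exceptional:}

\noindent Apply Theorem \ref{osw} with $\sigma=1-\gamma/12$ and any $\varepsilon>0$. The points $x'$ of the support of $\nu$
for which $\lambda(x,x')$ lies in a given interval of length $r$ belong to a $(3r/H)$-tube containing $x$. Hence, for
$\mu$-almost every $x$ and all large $n$,
$$\nu\{x':(x,x')\in\Gamma,\ \lambda(x,x')\in\Theta_n(x)\}\leq CK^{3-\gamma/2}K^{-3\sigma}=C\,2^{-\gamma n/4}.$$
By the Borel--Cantelli lemma and Fubini's theorem, almost every $(x,x')\in\Gamma$ satisfies
$G_n(x,\lambda(x,x'))\leq2^{-\gamma n/2}$ for all large $n$. Since $\varepsilon$ is arbitrary, this holds
$(\mu\otimes\nu)$-almost everywhere. Exchanging $\mu$ and $\nu$ gives the same bound for $G'_n$. By \eqref{en},
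$\sum_ne_n<\infty$ almost surely, and Lemma \ref{criterion} applies.
\end{proof}

It remains to check that the graph measures of $X$ are spread.

\begin{prop}\label{small}
If $H\leq1$, then almost every path satisfies \eqref{goal}.
\end{prop}

\begin{proof}
We claim that $[0,1)$ is, up to a null set, a countable union of compact sets $E$ of positive measure on which $f$ is
continuous and for which $\mu_E$ is spread. The same is then true of $[2,3)$. Each $\mu_E$ has compact support, gives mass
at most $2r$ to discs of radius $r$, and gives no mass to lines by Proposition \ref{regular}. So Theorem \ref{planar}
applies to $\mu_E/|E|$ and $\mu_{E'}/|E'|$ for each pair of such sets $E\subset[2,3)$, $E'\subset[0,1)$. Summing over the
pairs gives \eqref{goal}. Let us prove the claim.

\medskip
\noindent{\bf Case $H<1$:}

\noindent By Proposition \ref{dimension}, for almost every $t$ there are rationals $a<b$ with $3a-2b>1$, and an integer
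$n_0$, such that
$$D(t)<b\qquad\text{and}\qquad q_n(t,2^{-n})\leq2^{-an}\quad\text{for all }n\geq n_0.$$
Indeed, $D(t)>1$, and it suffices to take $a<D(t)<b$ close enough to $D(t)$. By Lusin's theorem, we need only consider a
compact set $E$ on which $f$ is continuous and $a,b,n_0$ are fixed.

For large $n$, every dyadic square of side $8^{-n}$ then has $\mu_E$-measure at most $8^{-an}$. By Proposition
\ref{dimension}(ii), for $\mu_E$-almost every $x$ we have $\mu_E(Q_{2n}(x))\geq4^{-bn}$ for large $n$. In the definition of
$\mathcal E_n(x)$, once three points are given, the fourth is confined (before rescaling) to at most nine dyadic squares of
side $8^{-n}$. Thus
$$\mathcal E_n(x)\leq9\cdot8^{-an}\,4^{bn}=9\cdot2^{-(3a-2b)n},$$
and $\mu_E$ is spread.

\medskip
\noindent{\bf Case $H=1$:}

\noindent By Proposition \ref{regular}, we need only consider a $(2/3)$-regular set $E$. Let $\gamma$ be given by
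Proposition \ref{additive}, and let $I$ be a dyadic interval of length $4^{-n}$. We estimate the measure of the set of
$(t_1,\dots,t_4)\in(E\cap I)^4$ such that
$$|t_1-t_2-t_3+t_4|\leq8^{-n},\qquad|f(t_1)-f(t_2)-f(t_3)+f(t_4)|\leq8^{-n}.$$
Write $t_4=t_2-t_1+t_3+u$ with $|u|\leq8^{-n}$. For fixed $t_3$ and $u$, apply \eqref{triples} with $3n$ in place of $n$,
$c=t_3+u$ and $y=f(t_3)$. The measure is at most
$$|I|\cdot2\cdot8^{-n}\cdot C\,2^{-3\gamma n}|I|^2=2C\,|I|^4\,2^{-(1+3\gamma)n}.$$
Since $D=1$, Proposition \ref{dimension}(ii) gives $\mu_E(Q_{2n}(x))\geq4^{-n}2^{-\gamma n/4}$ for $\mu_E$-almost every $x$
and large $n$. Dividing by the fourth power of this quantity, we get $\mathcal E_n(x)\leq2C\,2^{-(1+2\gamma)n}$. So $\mu_E$
is spread.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Case of limit laws of partial sums}

The next statement assumes only the convergence of one-dimensional laws.

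\begin{cor}\label{sums}
Let $(\xi_k)_{k\geq1}$ be a stationary sequence of real random variables, and $S_n=\xi_1+\dots+\xi_n$. Let $(b_n)$ be a
positive sequence, regularly varying with index $H>0$, $H\neq1$. If $S_n/b_n$ converges in law to $Z$, then the law of $Z$
is absolutely continuous on $\R\setminus\{0\}$.
\end{cor}

\begin{proof}
Let $\Q_+=\Q\cap[0,\infty)$. Let $\mathcal K$ be the set of laws of processes $Y$ indexed by $\Q_+$ which have stationary
increments and satisfy $Y(t)\ed t^HZ$ for each $t$. This set is convex and weakly closed. Its one-dimensional marginals are
fixed, so it is tight, and hence compact.

It is not empty. Indeed, $S_{\lfloor nt\rfloor}/b_n$ converges in law to $t^HZ$ for each $t$, so the laws of these processes
are tight on $\R^{\Q_+}$. Along $n=k!$, each $nt$ is eventually an integer, and so every limit point has stationary increments.

The maps $Y\mapsto a^{-H}Y(a\,\cdot)$, for rational $a>0$, induce commuting continuous affine maps of $\mathcal K$ into
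itself. By the Markov--Kakutani theorem, they have a common fixed point. The corresponding process is uniformly continuous
in probability. It extends to $[0,\infty)$, and the extension is $H$-sssi by continuity. Its value at time $1$ has the law
of $Z$, and Theorem \ref{main} applies.
\end{proof}

{\bf Remarks}
\begin{itemize}
\item The restriction $H\neq1$ in Corollary \ref{sums} is necessary, as the constant sequence $\xi_k=Z$ shows. Even for
ergodic sequences, every law on $(0,\infty)$ occurs as a limit under a suitable normalisation \cite{AW}.

\item Theorem \ref{main} fails if self-similarity is assumed only for the powers of $2$. Let $(L_j)_{j\in\Z}$ be an
increasing sequence of random sets, $L_j$ being a uniformly distributed translate of $2^{-j}\Z$. For $t\geq0$, put
$$N_j(t)=\#\big(L_j\cap(0,t]\big),\qquad Y(t)=\sum_{j\in\Z}16^{-j}N_j(t).$$
Almost surely, only finitely many terms with $j<0$ are non-zero. The process $Y$ has stationary increments and
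$Y(2\,\cdot)\ed16\,Y(\cdot)$. However, $N_j(1)=2^j$ for $j\geq0$, so that $Y(1)$ is positive and has a discrete law.

\item Theorem \ref{main} does not extend to joint laws. With $Y$ as above and $V$ independent and uniform on $[0,1]$, the
process $X(t)=16^{-V}Y(2^Vt)$ is $4$-sssi. Since $N_{j+1}-2N_j\in\{-1,0,1\}$, the values of $Y$ lie in a deterministic
countable union of sets of upper box dimension at most $\log3/\log16<1/2$. The ratio $X(2)/X(1)$ therefore lies in a fixed
null set, and the law of $(X(1),X(2))$ is singular.
\end{itemize}

\end{document}
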